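\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{amsthm,physics}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Sharp Threshold for Learning Quantum Dynamics via Random Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predicting a partly unknown Hamiltonian evolution from classical examples is a natural task with a provable quantum advantage. Barthe, Yaghubi Rad, Grossi and Dunjko gave a quantum learner for it when $O(\log n)$ parameters are unknown. We show that the cost of the task is governed by $\Gamma=\prod_s(1+\tau\gamma_s)$, where $\tau$ is the evolution time and $\gamma_s$ bounds the strength of the $s$-th unknown term. Our quantum learner regresses on simulations at random parameter values. It runs in time $\poly(n,\Gamma,1/\epsilon)$ under every input distribution, even in the agnostic setting. Assuming exponentially secure pseudorandom functions, time $\Gamma^{\Omega(1)}/\poly(n)$ is necessary in the worst case for every choice of strengths, even with exact labels. The threshold for efficient learning is therefore $\Gamma\le\poly(n)$, a regime that allows polynomially many unknown parameters and remains classically hard unless $\mathsf{BQP}\subseteq\mathsf{P/poly}$. The method also learns a system coupled to an arbitrary unknown environment, provided the integrated coupling strength is $O(\log n)$. Finally, we disprove the conjecture that classes with logarithmically many parameters have polynomial-size covers.
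\end{abstract}

\maketitle

\section{Introduction}

Classical algorithms with access to data can predict many properties of quantum systems~\cite{huang}. Other prediction tasks require a quantum computer, under standard complexity assumptions~\cite{gyurik,molteni}. For these tasks, a basic question is how much of the system can be unknown before quantum learners fail as well.

We study this question for the problem introduced by Barthe, Yaghubi Rad, Grossi and Dunjko~\cite{barthe}. A system evolves for a time $\tau$ under $H(x,\alpha)=H_0(x)+\sum_{s=1}^d\alpha_sV_s$, where $\alpha$ is fixed and unknown. The learner sees inputs $x$ from an arbitrary distribution, each labeled by one expectation value, and must label new inputs. The main result of~\cite{barthe} is a learning separation for $d=O(\log n)$, fixed $\tau$ and $\alpha\in[0,1]^d$. For polynomially many parameters, that work gives a cryptographic obstruction based on~\cite{ags}, and a kernel method with guarantees when the Fourier spectrum is sparse.

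Two later works reach more parameters in special settings. Bandyopadhyay et al.~\cite{bandy} treat $O(n)$ unknown terms of a low-intersection Hamiltonian. They use richer data, with random product probes, random evolution times and many observables, from which the Hamiltonian can be reconstructed. Lyu~\cite{lyu} treats a model in which a gauge symmetry leaves only $2d+1$ Fourier frequencies. We keep the data model of~\cite{barthe} and assume no locality, symmetry or sparsity.

Our results are stated in terms of bounds $\|V_s\|\le1$ and $|\alpha_s|\le\gamma_s$, through the quantity
\begin{equation}\label{eq:Gamma}
\Gamma=\prod_{s=1}^d(1+\tau\gamma_s).
\end{equation}
We give a quantum learner that runs in time $\poly(n,\Gamma,1/\epsilon)$, and a conditional lower bound of $\Gamma^{\Omega(1)}/\poly(n)$ for every choice of the $\gamma_s$. Together they identify $\Gamma\le\poly(n)$ as the threshold for efficient learning in the worst case. The classical hardness argument of~\cite{molteni,barthe} applies throughout this regime, so the separation extends to all of it. One instance of the regime is a spin with unknown dipolar couplings to all $n$ spins of a three-dimensional lattice, evolving for a fixed time.

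The learner also improves on~\cite{barthe} when $d=\log_2n$. The Trotter analysis in Appendix F of that work uses on the order of $\epsilon^{-4d-2}\ge n^{4\log_2(1/\epsilon)}$ examples, which is not jointly polynomial in $n$ and $1/\epsilon$. Our running time is jointly polynomial, and $O(n^{\eta}\epsilon^{-2}\log(2/\epsilon\delta))$ examples suffice for any fixed $\eta>0$ and failure probability $\delta$. We then replace the unknown parameters by an unknown quantum environment, and we settle the conjecture of~\cite{barthe} on the effective size of the concept class.

Section~\ref{sec:background} sets up the learning model. Section~\ref{sec:method} develops the interpolation formula behind the learner, and Section~\ref{sec:dynamics} establishes the threshold. Section~\ref{sec:env} treats unknown environments. Section~\ref{sec:discussion} addresses the conjecture and concludes. The longer proofs are in the appendices.

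\section{Background}\label{sec:background}

\subsection{PAC and agnostic learning}

A concept class $\mathcal C$ is a set of functions $c:\mathcal X\to[-1,1]$, indexed by a problem size $n$. For a distribution $\mathcal D$ on $\mathcal X\times[-1,1]$, the loss of a hypothesis $h$ is $\mathcal L(h)=\E_{(x,y)\sim\mathcal D}(h(x)-y)^2$. Throughout, $0<\epsilon,\delta<1$.

\begin{definition}[Learnability]\label{def:pac}
An algorithm learns $\mathcal C$ \emph{agnostically} if, given independent examples from any $\mathcal D$, it returns with probability at least $1-\delta$ a hypothesis satisfying
\[
\mathcal L(h)\le\inf_{c\in\mathcal C}\mathcal L(c)+\epsilon.
\]
It \emph{PAC learns} $\mathcal C$ if this holds whenever $y=c(x)$ for some $c\in\mathcal C$. Its running time includes training and one evaluation of $h$ to accuracy $\epsilon$ with confidence $1-\delta$. It is \emph{efficient} if this time is $\poly(n,1/\epsilon,1/\delta)$.
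\end{definition}

If $\E[y|x]=c(x)$, then $\mathcal L(h)-\mathcal L(c)=\E(h-c)^2$. An agnostic learner therefore approximates $c$ even when each label is a single measurement outcome. Running it with accuracy $\epsilon^2\delta$ and applying Markov's inequality gives $\Pr_x(|h-c|\le\epsilon)\ge1-\delta$, the criterion of~\cite{barthe}. Our upper bounds are agnostic, and our lower bounds hold already for PAC learning.

\subsection{Regression on random features}

\begin{definition}[Dictionary]\label{def:dict}
Let $W\ge\Lambda\ge1$. A $(W,\Lambda,\epsilon)$-dictionary for $\mathcal C$ is a finite family of functions $g_z:\mathcal X\to[-1,1]$ with a probability distribution $\mu$ on the indices, such that every $c\in\mathcal C$ has real weights $w_z$ with
\begin{gather*}
|w_z|\le W\mu(z),\qquad \sum_z|w_z|\le\Lambda,\\
\sup_x\Big|c(x)-\sum_zw_zg_z(x)\Big|\le\epsilon/20.
\end{gather*}
\end{definition}

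A dictionary may be exponentially large. Since one distribution $\mu$ serves all concepts, a small random sample of it suffices. The next lemma combines this idea of Rahimi and Recht~\cite{rahimi} with LASSO regression. Appendix~\ref{app:regression} contains a proof.

\begin{lemma}\label{lem:regression}
Given a $(W,\Lambda,\epsilon)$-dictionary, $\mathcal C$ can be learned agnostically from $M$ draws of $\mu$ and $T$ examples, where
\[
M=O\Big(\frac{W^2}{\epsilon^2}\log\frac2\delta\Big),\qquad
T=O\Big(\frac{\Lambda^4}{\epsilon^2}\log\frac{2M}\delta\Big).
\]
The learner needs the sampled features at the training inputs to accuracy $\epsilon/(240\Lambda^2)$, with overall confidence $1-\delta/4$, and classical time $\poly(M,T)$. Its hypothesis is $h=\sum_{i=1}^Mv_ig_{z_i}$ with $\|v\|_1\le2\Lambda$.
\end{lemma}

\section{The random simulation method}\label{sec:method}

Expectation values of a perturbed evolution are band-limited functions of the perturbation strength. Theis used this fact to derive shift rules for gradients~\cite{theis}. We use it to express the evolution at an unknown $\alpha$ through evolutions at known parameter values.

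\subsection{Interpolation of one parameter}

Our formula consists of linear interpolation on the grid $\Z/q$ and a small signed correction. Probabilistic angle interpolation~\cite{pai,tepai} has the same structure for Pauli rotations by a known angle. For learning, we also need a bound on the weights that holds over the whole range of the unknown parameter.

\begin{lemma}\label{lem:interp}
There is an absolute constant $C_0\ge1$ with the following property. For each integer $q\ge1$ there are real functions $w_z(u)$ and explicit bounds $\bar w_z(r)$, indexed by $z\in\Z/q$, such that for $|u|\le r$, $|\xi|\le1$ and $R\ge1$ we have $|w_z(u)|\le\bar w_z(r)$ and
\begin{align}
e^{i\xi u}&=\sum_zw_z(u)e^{i\xi z},\label{eq:rep}\\
\sum_z|w_z(u)|&\le1+C_0\min(r,1)/q,\label{eq:l1}\\
1\le\sum_z\bar w_z(r)&\le1+C_0qr,\label{eq:env}\\
\sum_{|z|>r+R}\bar w_z(r)&\le C_0/R.\label{eq:tail}
\end{align}
\end{lemma}

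The proof is in Appendix~\ref{app:interp}. The bound in \eqref{eq:env} tends to one as $r\to0$. A weak parameter will thus multiply the cost by a factor close to one, whereas it at least doubles the size of a full Fourier basis.

\subsection{Interpolation of expectation values}

\begin{lemma}\label{lem:dyn}
Let $H(\alpha)=H_0+\sum_s\alpha_sV_s$ with Hermitian terms and $\|V_s\|\le1$. Let $f(\alpha)=\bra\psi e^{i\tau H(\alpha)}Oe^{-i\tau H(\alpha)}\ket\psi$ with $\|O\|\le1$. Then
\begin{equation}\label{eq:mix}
f(\alpha)=\sum_{z\in(\Z/q)^d}f\Big(\frac z{2\tau}\Big)\prod_{s=1}^dw_{z_s}(2\tau\alpha_s).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_m$ be the expectation value for the product $(e^{-i\tau H_0/m}\prod_se^{-i\tau\alpha_sV_s/m})^m$. Insert the spectral decomposition of every $V_s$. This writes $f_m$ as a finite combination of exponentials $e^{i\xi\cdot2\tau\alpha}$ with all $|\xi_s|\le1$. By \eqref{eq:rep}, $f_m$ satisfies \eqref{eq:mix}. We have $|f_m|\le1$, and $f_m\to f$ pointwise by the Lie--Trotter formula. The weights are absolutely summable, so dominated convergence gives the claim.
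\end{proof}

The weights do not depend on $H_0$, the $V_s$, $\psi$ or $O$. The number of Trotter steps has also disappeared.

To make such sums finite, consider radii $r_1,\dots,r_p$ and put $\bar w_z=\prod_i\bar w_{z_i}(r_i)$. Suppose that $\sum_z\bar w_z\le W$, and let $\mathcal Z_R$ be the set of indices with $|z_i|\le r_i+R$ for all $i$. By \eqref{eq:env}, \eqref{eq:tail} and a union bound,
\begin{equation}\label{eq:trunc}
\sum_{z\notin\mathcal Z_R}\bar w_z\le pC_0W/R.
\end{equation}
The distribution $\mu(z)\propto\bar w_z$ on $\mathcal Z_R$ satisfies $\bar w_z\le W\mu(z)$. It is a product distribution and can be sampled one coordinate at a time.

\section{Learning Time Evolution}\label{sec:dynamics}

\subsection{Concept Class Definition}

A \emph{profile} assigns to each $n$ an integer $d$ and positive rationals $\tau,\gamma_1,\dots,\gamma_d$, computable in time $\poly(n)$. We require $d$, $\tau$, $1/\tau$ and $\max_s\gamma_s$ to be at most $\poly(n)$. We write
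\[
a_s=\tau\gamma_s,\qquad A=\sum_sa_s,
\]
so that $\Gamma=\prod_s(1+a_s)\le e^A$.

\begin{definition}[Hamiltonian dynamics class]\label{def:ham}
A \emph{family} with a given profile is specified by a $\poly(n)$-time classical algorithm. On an input $x\in\{0,1\}^{\poly(n)}$, it describes the following objects on $\poly(n)$ qubits:
\begin{itemize}
\item a circuit preparing a state $\ket{\psi_x}$;
\item an observable $O_x$, which is a Pauli string conjugated by a circuit;
\item operators $H_0(x),V_1(x),\dots,V_d(x)$ with $\|V_s(x)\|\le1$, given as sums of Pauli strings with efficiently computable real coefficients of magnitude at most $\poly(n)$.
\end{itemize}
With $H(x,\alpha)=H_0(x)+\sum_s\alpha_sV_s(x)$, put
\[
c_\alpha(x)=\bra{\psi_x}e^{i\tau H(x,\alpha)}O_xe^{-i\tau H(x,\alpha)}\ket{\psi_x}.
\]
The concept class is $\mathcal C^H=\{c_\alpha:|\alpha_s|\le\gamma_s\text{ for all }s\}$.
\end{definition}

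The model analyzed in~\cite{barthe} has Pauli strings $V_s$, $\gamma_s=1$, fixed $\tau$ and $d=O(\log n)$. Its $\Gamma$ is polynomial, as is that of each of the following profiles:
\begin{itemize}
\item Any polynomial $d$ with $A=O(\log n)$. In the dipolar example, the $s$-th nearest spin lies at distance $\Omega(s^{1/3})$, so $\gamma_s=O(1/s)$ and $A=O(\log n)$.
\item $O(\log n/\log\log n)$ parameters of unit strength and polylogarithmic time.
\item $O(1)$ parameters of polynomial strength and polynomial time.
\end{itemize}

\subsection{Efficient Quantum Learner}

Fix an integer $q\ge1$, which will trade running time against the number of examples. The features are the simulations $g_z=c_{z/2\tau}$, whose parameters may lie outside the ranges $[-\gamma_s,\gamma_s]$. Apply Lemmas~\ref{lem:interp} and~\ref{lem:dyn} with $r_s=2a_s$. Bernoulli's inequality and $\min(a,1)\le\log_2(1+a)$ give
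\begin{align*}
\prod_s(1+2C_0qa_s)&\le\Gamma^{3C_0q}=:W,\\
\prod_s\big(1+C_0\min(2a_s,1)/q\big)&\le\Gamma^{3C_0/q}=:\Lambda.
\end{align*}
Choose $R=20dC_0W/\epsilon$. By \eqref{eq:l1}, \eqref{eq:env} and \eqref{eq:trunc}, the features indexed by $\mathcal Z_R$ form a $(W,\Lambda,\epsilon)$-dictionary for $\mathcal C^H$.

\textbf{Training:} Draw $z_1,\dots,z_M$ from $\mu$. For every training input $x$ and sampled index $z$, simulate $\tau H_0(x)+\frac12\sum_sz_sV_s(x)$ for unit time and measure $O_x$. This Hamiltonian has $\poly(n)$ Pauli terms with coefficients at most $\poly(n,R)$. A product formula~\cite{lloyd} and repeated measurements therefore reach the accuracy required by Lemma~\ref{lem:regression} in time $\poly(n,W,1/\epsilon,\log(1/\delta))$. Run the regression of that lemma.

\textbf{Inference:} On a new input, estimate the same $M$ simulations to accuracy $\epsilon/(2\Lambda)$ and return their weighted sum.

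Substituting $W$ and $\Lambda$ into Lemma~\ref{lem:regression} proves our upper bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every family and every integer $q\ge1$, a quantum algorithm learns $\mathcal C^H$ agnostically from
\[
O\Big(\frac{\Gamma^{C/q}}{\epsilon^2}\Big(q\log\Gamma+\log\frac2{\epsilon\delta}\Big)\Big)
\]
examples in time $\Gamma^{O(q)}\poly(n,q,1/\epsilon,\log(1/\delta))$.

In particular, if $\Gamma\le\poly(n)$, then for every fixed $\eta>0$ there is an efficient learner using $O(n^\eta\epsilon^{-2}\log(2/\epsilon\delta))$ examples.
\end{theorem}

The theorem also holds for the Pauli-encoded circuits of~\cite{barthe}. If $\alpha_s$ occurs in $L_s$ gates $e^{i\pi\alpha_sP}$, its frequencies are at most $2\pi L_s$ in absolute value. The same proof then applies with $a_s=\pi L_s\gamma_s$.

\subsection{Hardness of the learning problem}

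We now show that the dependence on $\Gamma$ is necessary for quantum learners. As usual, the plan is to place a pseudorandom function inside the concept class~\cite{ggm,kv,ags}.

There are two obstacles. The unknown terms are always on, so they disturb any computation that reads them. Moreover, an approximate embedding would not suffice, because small errors in exact real-valued labels could reveal the key. Appendix~\ref{app:embed} gives an exact embedding. It reads the key by a procedure that may fail but never returns a wrong key. Spare parameters then cancel the dependence of the labels on the failure probability.

\begin{theorem}[Exact embedding]\label{thm:embed}
Let $F:\{0,1\}^k\times\mathcal X\to\{\pm1\}$ have a Boolean circuit of size $S$, and suppose that
\begin{equation}\label{eq:k}
1\le k\le\frac1{4\pi}\ln\frac\Gamma{1+A}-2.
\end{equation}
In time $\poly(n,S)$ one can construct a time-independent $5$-local $H_0(x)$ and distinct two-qubit Pauli strings $V_1,\dots,V_d,O$ with the following property. For the initial state $\ket{0\cdots0}$ and every key $\kappa$, some $\alpha\in\prod_s[0,\gamma_s]$ satisfies
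\[
c_\alpha(x)=\tfrac12F(\kappa,x)\quad\text{for all }x\in\mathcal X.
\]
\end{theorem}

\begin{assumption}\label{ass:prf}
There are $\beta>0$ and a polynomial-time function $F:\{0,1\}^k\times\{0,1\}^k\to\{\pm1\}$ for which the following holds for all large $k$. Given classical examples $(x,F(\kappa,x))$ with uniform inputs and a uniform secret key, no quantum circuit of size $2^{\beta k}$ predicts $F(\kappa,x')$ on a fresh uniform $x'$ with probability at least $2/3$.
\end{assumption}

Any pseudorandom function with exponential security against quantum circuits satisfies this assumption.

Given a profile, choose an integer $k$ that lies below the upper bound in \eqref{eq:k} by at most $2$. Then $k\le A\le\poly(n)$. If $k$ is below the constant from which Assumption~\ref{ass:prf} applies, then $\Gamma=O(1+A)$ is polynomial and there is nothing to prove. Otherwise, embed $F$ by Theorem~\ref{thm:embed}.

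Halving the labels of examples of $F$ gives exact examples of a concept. Run a learner on them with $\epsilon=\delta=1/100$. When it succeeds, Markov's inequality gives $|h-F/2|<1/4$ on at least a $0.84$ fraction of inputs. Counting failures of training and evaluation, the sign of the evaluated hypothesis predicts $F$ with probability at least $0.82$. A learner with running time $t$ yields a circuit of size $\poly(t,n)$, so $t\ge2^{\Omega(k)}/\poly(n)$. Since $1+A\le\poly(n)$, we obtain the lower bound.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:prf}, there is $\beta'>0$ such that every profile has a family whose quantum PAC learning takes time at least $\Gamma^{\beta'}/\poly(n)$. This holds for exact labels, uniform inputs and $\epsilon=\delta=1/100$.
\end{theorem}

Classical hardness follows from the argument of~\cite{molteni,barthe}, which uses only $\alpha=0$ and so applies to every profile. We recall it briefly. Take a circuit deciding a $\mathsf{BQP}$ language, and let $\tau H_0(x)$ be its clock Hamiltonian, as in the first line of \eqref{eq:H0} below. With $O$ equal to $Z$ on the output qubit, $|c_0(x)|\ge1/3$ and the sign of $c_0(x)$ decides the language. The $V_s$ are arbitrary.

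Suppose that an efficient classical learner exists. For every input distribution, fixing its data and random bits gives a polynomial-size circuit that decides the language with probability at least $2/3$. By the minimax theorem, some distribution over such circuits has this success probability on every input. A majority of $O(|x|)$ suitably chosen circuits is then correct on all inputs, so the language is in $\mathsf{P/poly}$. Combining the three bounds gives our main result.

\begin{corollary}[Threshold and separation]\label{cor:main}
Fix a profile.
\begin{enumerate}
\item If $\Gamma\le\poly(n)$, every family with this profile has an efficient quantum learner. Some family with this profile has no efficient classical learner, unless $\mathsf{BQP}\subseteq\mathsf{P/poly}$.
\item If $\Gamma$ is not polynomially bounded and Assumption~\ref{ass:prf} holds, some family with this profile has no efficient quantum learner.
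\end{enumerate}
\end{corollary}

\section{Beyond Parametrized Hamiltonians}\label{sec:env}

\subsection{Concept Class Definition}

Because weak parameters cost little, we can introduce new unknowns in every short time interval. They can even be operators on a second system.

\begin{definition}[Unknown environment class]\label{def:env}
Fix a family as in Definition~\ref{def:ham}. An environment consists of a Hilbert space of any finite dimension, a state $\sigma$, and piecewise continuous Hermitian operators $H_E(t)$ and $B_s(t)$ with $\|B_s(t)\|\le\gamma_s$. None of these depends on $x$. Let $U_x$ be the evolution up to time $\tau$ under
\[
H_0(x)\otimes I+I\otimes H_E(t)+\sum_sV_s(x)\otimes B_s(t).
\]
The class $\mathcal C^{E}$ contains, for each environment, the concept
\[
c(x)=\Tr\big[(O_x\otimes I)U_x(\ketbra{\psi_x}\otimes\sigma)U_x^\dagger\big].
\]
\end{definition}

The learner knows neither the dimension of the environment nor any bound on $H_E$. One-dimensional environments give arbitrary unknown fields $\alpha_s(t)$. Another example is a spin chain whose state and Hamiltonian are entirely unknown beyond one bounded bond.

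\subsection{Efficient Quantum Learner}

We apply Lemma~\ref{lem:interp} with an operator in place of $u$. This separates the evolution into known circuits on the system and weights that depend only on the environment. The weights are a discrete influence functional~\cite{fv}. Related decompositions are used to simulate known, weakly coupled systems on separate devices~\cite{sun,harrow}. Here the weights are never computed, and only their common bound is used. Appendix~\ref{app:env} proves the following result.

\begin{theorem}\label{thm:env}
A quantum algorithm learns $\mathcal C^E$ agnostically in time $e^{O(A)}\poly(n,1/\epsilon,\log(1/\delta))$. It is efficient whenever $A=O(\log n)$.
\end{theorem}

In the setting of~\cite{barthe}, each of the $O(\log n)$ unknown numbers can thus be replaced by a time-dependent operator on a common unknown environment. Since $\mathcal C^H\subseteq\mathcal C^E$, both hardness results carry over. When all $a_s=O(1)$ we have $\Gamma=e^{\Theta(A)}$, so the exponential dependence on $A$ is necessary under Assumption~\ref{ass:prf}.

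\section{Discussion}\label{sec:discussion}

\subsection{Cardinality of the concept class}

For circuits with $d=O(\log n)$ parameters, Ref.~\cite{barthe} bounds the number of hypotheses needed to approximate all concepts by $n^{O(\log\log n)}$. It conjectures that polynomially many suffice, which would leave room for efficient learning by exhaustive search. A small example shows that the conjecture is false.

Take $\tau=\pi$, a uniform input $x\in\{0,1\}^{d+1}$, the initial state $\ket{0,x_1,\dots,x_d}$, the observable $Z_0$, and
\[
H(x,\alpha)=\tfrac14x_0X_0+\sum_{s=1}^d\alpha_sX_0Z_s.
\]
All terms commute, so this is also a Pauli-encoded circuit that uses each parameter once. Its concepts are
\[
c_\alpha(x)=\cos\Big(\frac{\pi x_0}2+2\pi\sum_s(-1)^{x_s}\alpha_s\Big).
\]
For $\alpha,\alpha'\in[0,1/4]^d$, average first over $x_0$ and then over the other bits. Using $0\le\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$, we get
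\begin{align*}
\E(c_\alpha-c_{\alpha'})^2&=1-\prod_s\cos\big(2\pi(\alpha_s-\alpha'_s)\big)\\
&\ge1-e^{-2\pi^2\|\alpha-\alpha'\|_2^2}.
\end{align*}
This exceeds $0.7$ when $\|\alpha-\alpha'\|_2\ge1/4$.

Choose a maximal $1/4$-separated subset of $[0,1/4]^d$. Balls of radius $1/4$ around its points cover the cube. The unit ball has volume at most $(2\pi e/d)^{d/2}$, so the subset has at least $(d/2\pi e)^{d/2}$ points. If one hypothesis were within $1/20$ of each of two concepts on a $19/20$ fraction of inputs, their mean square distance would be at most $0.01+4\cdot0.1<0.7$. Each point therefore needs its own hypothesis.

\begin{theorem}\label{thm:cover}
For this class, suppose that every concept with $\alpha\in[0,1]^d$ has a hypothesis $h\in\mathcal H$ with $\Pr_x(|h-c_\alpha|\le1/20)\ge19/20$. Then $|\mathcal H|\ge(d/2\pi e)^{d/2}$. For $d=\log_2n$, this is $n^{\frac12\log_2\log_2n-O(1)}$.
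\end{theorem}

The exponent $\log\log n$ in~\cite{barthe} is thus of the right order. Enumerating a cover cannot achieve the polynomial running time of Theorem~\ref{thm:upper}.

\subsection{Conclusions}

Under Assumption~\ref{ass:prf}, the worst-case quantum cost of learning Hamiltonian dynamics from classical examples is $\Gamma^{\Theta(1)}$, up to polynomial factors in $n$ and $1/\epsilon$. The upper bound is unconditional and needs only forward simulation and classical regression.

The threshold concerns the hardest family with a given profile. Additional structure or richer data can make particular families easier, as in~\cite{bandy,lyu}. As in~\cite{barthe}, the classical hardness comes from evaluating the concepts. We have not matched the constants in the two exponents of $\Gamma$. We also leave open whether polylogarithmically many examples suffice in polynomial time when $\Gamma\le\poly(n)$. For fixed $\epsilon$ and $\delta$, Theorem~\ref{thm:upper} with $q=\lceil\log n\rceil$ reaches that number in quasi-polynomial time.

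\begin{thebibliography}{99}
\bibitem{huang} H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert and J. Preskill, Provably efficient machine learning for quantum many-body problems, Science \textbf{377}, eabk3333 (2022).
\bibitem{gyurik} C. Gyurik and V. Dunjko, Exponential separations between classical and quantum learners, arXiv:2306.16028.
\bibitem{molteni} R. Molteni, C. Gyurik and V. Dunjko, Exponential quantum advantages in learning quantum observables from classical data, npj Quantum Inf. \textbf{12}, 19 (2026).
\bibitem{barthe} A. Barthe, M. Yaghubi Rad, M. Grossi and V. Dunjko, Quantum advantage in learning quantum dynamics via Fourier coefficient extraction, arXiv:2506.17089.
\bibitem{ags} S. Arunachalam, A. B. Grilo and A. Sundaram, Quantum hardness of learning shallow classical circuits, SIAM J. Comput. \textbf{50}, 972 (2021).
\bibitem{bandy} R. Bandyopadhyay, R. Molteni, J. Eisert, V. Dunjko and S. Jerbi, Provable learning separation for predicting time-evolution of quantum many-body systems, arXiv:2607.06472.
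\bibitem{lyu} Y. Lyu, BQP-complete susceptibilities observable at ballistic times in local quantum dynamics, arXiv:2611.09563.
\bibitem{rahimi} A. Rahimi and B. Recht, Weighted sums of random kitchen sinks: Replacing minimization with randomization in learning, NIPS (2008).
\bibitem{theis} D. O. Theis, ``Proper'' shift rules for derivatives of perturbed-parametric quantum evolutions, Quantum \textbf{7}, 1052 (2023).
\bibitem{pai} B. Koczor, J. Morton and S. Benjamin, Probabilistic interpolation of quantum rotation angles, arXiv:2305.19881.
\bibitem{tepai} C. Kiumi and B. Koczor, TE-PAI: Exact time evolution by sampling random circuits, arXiv:2410.16850.
\bibitem{lloyd} S. Lloyd, Universal quantum simulators, Science \textbf{273}, 1073 (1996).
\bibitem{ggm} O. Goldreich, S. Goldwasser and S. Micali, How to construct random functions, J. ACM \textbf{33}, 792 (1986).
\bibitem{kv} M. Kearns and L. Valiant, Cryptographic limitations on learning Boolean formulae and finite automata, J. ACM \textbf{41}, 67 (1994).
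\bibitem{fv} R. P. Feynman and F. L. Vernon, The theory of a general quantum system interacting with a linear dissipative system, Ann. Phys. \textbf{24}, 118 (1963).
\bibitem{sun} J. Sun, S. Endo, H. Lin, P. Hayden, V. Vedral and X. Yuan, Perturbative quantum simulation, Phys. Rev. Lett. \textbf{129}, 120505 (2022).
\bibitem{harrow} A. W. Harrow and A. Lowe, Optimal quantum circuit cuts with application to clustered Hamiltonian simulation, PRX Quantum \textbf{6}, 010316 (2025).
\bibitem{mohri} M. Mohri, A. Rostamizadeh and A. Talwalkar, \emph{Foundations of Machine Learning}, 2nd ed. (MIT Press, 2018).
\bibitem{feynman} R. P. Feynman, Quantum mechanical computers, Found. Phys. \textbf{16}, 507 (1986).
\bibitem{pst} M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Perfect state transfer in quantum spin networks, Phys. Rev. Lett. \textbf{92}, 187902 (2004).
\end{thebibliography}

\appendix
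\onecolumngrid

\section{LASSO regression on random features}\label{app:regression}

We prove Lemma~\ref{lem:regression}. Draw $z_1,\dots,z_M$ independently from $\mu$ and write $h_v=\sum_iv_ig_{z_i}$. The learner estimates the features on the training inputs and clips the estimates to $[-1,1]$. It then minimizes the resulting empirical loss over $\|v\|_1\le2\Lambda$, to within $\epsilon/10$. This convex quadratic problem is solvable in time $\poly(M,T)$.

\textbf{A good hypothesis exists.} Fix $c\in\mathcal C$ with $\mathcal L(c)\le\inf_{\mathcal C}\mathcal L+\epsilon/10$, and let $w_z$ be its weights. Put $v_i^*=w_{z_i}/(M\mu(z_i))$, so that $|v_i^*|\le W/M$. The random function $h_{v^*}$ has mean $\bar c=\sum_zw_zg_z$. In the $L^2$ norm of the input distribution, independence gives $\E\|h_{v^*}-\bar c\|^2\le W^2/M$. Changing one $z_i$ changes $\|h_{v^*}-\bar c\|$ by at most $2W/M$. Also, $\E\|v^*\|_1\le\Lambda$. The inequalities of McDiarmid and Hoeffding give
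\[
\Pr\Big(\|h_{v^*}-\bar c\|>\frac W{\sqrt M}+t\Big)\le e^{-Mt^2/2W^2},\qquad
\Pr\big(\|v^*\|_1>2\Lambda\big)\le e^{-2M\Lambda^2/W^2}.
\]
For the stated $M$, with probability at least $1-\delta/2$ the vector $v^*$ is feasible and $\|h_{v^*}-c\|\le\epsilon/10$. Since $\mathcal L(c)\le4$,
\[
\mathcal L(h_{v^*})\le\big(\sqrt{\mathcal L(c)}+\epsilon/10\big)^2\le\mathcal L(c)+\epsilon/2.
\]

\textbf{Regression finds one.} Condition on the sampled features. The class $\{h_v:\|v\|_1\le2\Lambda\}$ has Rademacher complexity at most $2\Lambda\sqrt{2\ln(2M)/T}$. Its residuals are bounded by $3\Lambda$, so the square loss is $6\Lambda$-Lipschitz and at most $9\Lambda^2$. The contraction and uniform convergence bounds~\cite{mohri} show that true and empirical losses differ uniformly by $O(\Lambda^2\sqrt{\log(2M/\delta)/T})$, with probability at least $1-\delta/4$. For the stated $T$ this is at most $\epsilon/20$.

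Feature errors of size $\zeta=\epsilon/(240\Lambda^2)$ change each prediction by at most $2\Lambda\zeta$. They therefore change the empirical loss by at most $12\Lambda^2\zeta=\epsilon/20$. With total probability at least $1-\delta$, the output satisfies
\[
\mathcal L(h)\le\mathcal L(h_{v^*})+2\Big(\frac\epsilon{20}+\frac\epsilon{20}\Big)+\frac\epsilon{10}\le\inf_{\mathcal C}\mathcal L+\epsilon.
\]
This proves Lemma~\ref{lem:regression}.

\section{The interpolation formula}\label{app:interp}

We prove Lemma~\ref{lem:interp}, starting from the de la Vall\'ee Poussin kernel
\[
K(u)=\frac{\sin\pi u}{\pi u}\cdot\frac{\sin(\pi u/2)}{\pi u/2}.
\]
Both $K$ and $K''$ are $O(1/(1+u^2))$. The transform $\hat K(\xi)=\int K(u)e^{-i\xi u}du$ is the convolution of the indicator of $[-\pi,\pi]$ with the uniform density on $[-\pi/2,\pi/2]$. It equals $1$ for $|\xi|\le\pi/2$ and vanishes for $|\xi|\ge3\pi/2$. Write $K_z(u)=K(u-z)$. For $|\xi|\le1$, Poisson summation gives
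\begin{equation}\label{eq:poisson}
\sum_{z\in\Z}K_z(u)e^{i\xi z}=e^{i\xi u}\sum_{m\in\Z}\hat K(\xi+2\pi m)e^{2\pi imu}=e^{i\xi u}.
\end{equation}

Let $\lambda_z(u)=\max(0,1-q|u-z|)$, and let $I_qf=\sum_{z\in\Z/q}f(z)\lambda_z$ be the piecewise linear interpolant of $f$. Define
\[
w_z(u)=\lambda_z(u)+\mathbf 1_{z\in\Z}\big(K_z(u)-(I_qK_z)(u)\big).
\]
Applying $I_q$ to \eqref{eq:poisson} gives $\sum_{z\in\Z}(I_qK_z)(u)e^{i\xi z}=\sum_{z\in\Z/q}\lambda_z(u)e^{i\xi z}$. These two sums cancel in $\sum_zw_z(u)e^{i\xi z}$, which proves \eqref{eq:rep}.

Suppose that $u$ lies in the grid interval $[z_0,z_0+1/q]$. The error of linear interpolation is at most $\frac12(u-z_0)(z_0+1/q-u)$ times the maximum of $|K_z''|$ on that interval. Since $0$ is a grid point, $(u-z_0)(z_0+1/q-u)\le\min(|u|,1)/q$. For $u'$ in the same interval, $1+(u-z)^2\le3(1+(u'-z)^2)$. Hence there is an absolute integer constant $C_1$ with
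\begin{equation}\label{eq:corr}
|K_z(u)-(I_qK_z)(u)|\le\frac{C_1\min(|u|,1)}{q\,(1+(u-z)^2)}.
\end{equation}
We have $\sum_z\lambda_z(u)=1$ and $\sum_{z\in\Z}(1+(u-z)^2)^{-1}\le5$. Summing \eqref{eq:corr} therefore proves \eqref{eq:l1} with constant $5C_1$.

Put $\rho_z=\max(|z|-r,0)$ and
\[
\bar w_z(r)=\max(0,1-q\rho_z)+\mathbf 1_{z\in\Z}\frac{C_1\min(r,1)}{1+\rho_z^2}.
\]
For $|u|\le r$ we have $|u-z|\ge\rho_z$, so $|w_z(u)|\le\bar w_z(r)$. The first terms sum to exactly $1+2qr$. The second terms sum to at most $C_1\min(r,1)(2r+6)\le8C_1r$. This proves \eqref{eq:env}. If $\rho_z>R\ge1$, the first term vanishes, and the second terms sum to at most $2C_1\sum_{j\ge0}(R+j)^{-2}\le4C_1/R$. This proves \eqref{eq:tail}, and the lemma holds with $C_0=8C_1+2$.

\section{Exact embedding of a keyed function}\label{app:embed}

We prove Theorem~\ref{thm:embed}. After multiplying $H_0$ and $\alpha$ by $\tau$, we may assume that $\tau=1$ and $\gamma_s=a_s$.

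\subsection{Storing the key}

Make each index with $a_s\ge2\pi$ a block of its own. Group the other indices greedily into blocks $G$ with $a_G:=\sum_{s\in G}a_s\in[2\pi,4\pi)$, leaving a remainder of total less than $2\pi$. Condition \eqref{eq:k} ensures that at least one block exists. Merge one block with the remainder and call the result $G_0$. Then $a_{G_0}\ge2\pi$ and
\[
\sum_{s\in G_0}\ln(1+a_s)\le\ln(1+A)+6\pi.
\]
From now on, $G$ ranges over the other blocks.

Let $Q_G=2^{b_G}$ be the largest power of two with $\pi Q_G(Q_G-1)\le a_G$. Then $b_G\ge1$ and $1+a_G<\pi4^{b_G+1}$. It follows that $\sum_{s\in G}\ln(1+a_s)\le4\pi b_G$: use the last inequality for a single index, and $a_G<4\pi$ for a grouped block. Therefore
\[
\sum_Gb_G\ge\frac1{4\pi}\ln\frac\Gamma{1+A}-\frac32\ge k.
\]
Pad the key with zeros and split it into digits $\kappa_G\in\{0,\dots,Q_G-1\}$. By the choice of $Q_G$, there are values $\alpha_s\in[0,a_s]$ with
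\[
\alpha_G:=\sum_{s\in G}\alpha_s=\pi Q_G\kappa_G.
\]

Give each block, including $G_0$, a \emph{probe site} $o_G$. For $s\in G$, let $V_s=Z_sX_{o_G}$, where $Z_s$ acts on a private qubit that nothing else touches. These private qubits remain in $\ket0$, so the block acts as the field $\alpha_GX_{o_G}$. The site $o_{G_0}$ takes no part in the construction until its last step.

\subsection{Reading the key by elimination}

We first describe an ideal procedure with external timing. Block $G$ has a \emph{test qubit} $(G,v,i)$ for each $0\le v<Q_G$ and $1\le i\le b_G$, and one \emph{idle qubit}. The test qubit $(G,v,i)$ is assigned the offset $\nu=\pi Q_Gv$, and the idle qubit the offset $\nu=0$.

The test qubits take turns on the probe site, with $(G,v,i)$ staying for a time $2^{-i}/Q_G$. These times sum to $1-1/Q_G$, and the idle qubit occupies the probe site for the final interval. While a qubit is on the probe site, we add the known field $-\nu X$ given by its offset. All exchanges happen at multiples of $1/J$, where $J=\max_GQ_G^2\le A$. The total number of test qubits is at most $A$.

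In this procedure, $(G,v,i)$ undergoes the rotation
\[
\exp\big(-\mathrm i\pi(\kappa_G-v)2^{-i}X\big).
\]
For $v=\kappa_G$, it stays in $\ket0$. For $v\ne\kappa_G$, the difference $\kappa_G-v$ is an odd multiple of $2^{i-1}$ for some $1\le i\le b_G$, and that test qubit is flipped with certainty.

In a computational basis state, say that $v$ \emph{survives} in $G$ if all the qubits $(G,v,i)$ are zero. Let $\Pi$ project onto the basis states in which every block has exactly one survivor. The ideal final state lies in the range of $\Pi$.

The \emph{decoder} is a circuit of NOT, CNOT and Toffoli gates on the test qubits and clean ancillas, followed by one further gate. It loads $x$ using NOT or identity gates. It sets a flag if every block has a unique survivor, assembles the survivors into a key $\kappa'$, and computes $F(\kappa',x)$. The last gate acts on the flag, the computed value and a fresh output qubit. If the flag is set, it takes the output from $\ket0$ to the eigenstate of $X$ with eigenvalue $F(\kappa',x)$. Otherwise it does nothing. Pad the decoder at its start to a length $n_g\ge d+2$ that is independent of $x$ and at most $\poly(n,S)$.

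\subsection{A time-independent Hamiltonian}

We run the procedure with a Feynman clock~\cite{feynman} and the couplings of perfect state transfer~\cite{pst}. Set
\[
p(t)=\sin^2(\pi t/2),\qquad\zeta=\frac1{32AJ},\qquad N=\Big\lceil\frac{256A^2n_g}{\zeta^4}\Big\rceil.
\]
For $t,t'\in[0,1]$, the identity $\sin^2a-\sin^2b=\sin(a-b)\sin(a+b)$ gives
\begin{equation}\label{eq:p}
|p(t)-p(t')|\ge\sin^2\big(\pi(t-t')/2\big)\ge(t-t')^2.
\end{equation}

Define gates $U_1,\dots,U_N$ as follows. For $1\le m<J$, the exchanges at time $m/J$ consist of at most $d$ SWAP gates. Place them at positions within distance $n_g$ of $Np(m/J)$. Place the decoder at the last $n_g$ positions, and identities everywhere else. These windows are disjoint by \eqref{eq:p}, since $N/J^2>2n_g$. The decoder acts on the final sites of the test qubits. It touches no probe site, because the idle qubits occupy them by then.

Name each qubit by its initial site, and let $\ell(G,j)$ be the qubit on $o_G$ after $j$ gates. Define
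\begin{equation}\label{eq:H0}
\begin{aligned}
H_0(x)={}&\frac\pi2\sum_{j=1}^N\sqrt{j(N+1-j)}\,\big(\ketbra{j}{j-1}\otimes U_j+\mathrm{h.c.}\big)\\
&-\sum_{j=0}^N\ketbra{j}\otimes\sum_G\nu_{\ell(G,j)}X_{o_G}.
\end{aligned}
\end{equation}
Encode $\ket j$ as a single excitation on qubit $j$ of a register of $N+1$ qubits. On this invariant subspace, $\ketbra{j}{j-1}$ is a two-qubit hopping term and $\ketbra{j}$ is a one-qubit projector. Thus $H_0(x)$ is $5$-local and has size $\poly(n,S)$. Relabeling the two states of clock qubit $0$ makes the initial state $\ket{0\cdots0}$.

Let $U_{\le j}=U_j\cdots U_1$, and change frame by $\sum_j\ketbra{j}\otimes U_{\le j}$. This leaves the initial state unchanged, and $U_{\le j}^\dagger X_{o_G}U_{\le j}=X_{\ell(G,j)}$. Omitting $G_0$, the full Hamiltonian becomes
\begin{equation}\label{eq:frame}
H_c\otimes I+\sum_j\ketbra{j}\otimes D_j,\qquad D_j=\sum_G\big(\alpha_G-\nu_{\ell(G,j)}\big)X_{\ell(G,j)}.
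\end{equation}
Here $H_c$ is the first line of \eqref{eq:H0} with the gates removed. The Hamiltonian \eqref{eq:frame} does not depend on $x$, and $\|D_j\|\le A$. Write its state at time $1$ as $\ket\Psi=\sum_j\ket j\ket{\Psi_j}$, and put $P_\kappa=\|\Pi\Psi_N\|^2$.

\subsection{The decoder never accepts a wrong key}

The field on each test qubit $(G,\kappa_G,i)$ is exactly zero in every $D_j$. These qubits, the ancillas and the output are therefore in $\ket0$ in every $\ket{\Psi_j}$. In particular, the true digits survive in every basis state that occurs in $\ket{\Psi_N}$.

In the original frame the state is $\sum_j\ket jU_{\le j}\ket{\Psi_j}$. For $j<N$ the output is still $\ket0$, which contributes nothing to $\langle X_{\rm out}\rangle$. For $j=N$, expand $\ket{\Psi_N}$ in the computational basis. Distinct terms remain orthogonal on the qubits other than the output, so there are no cross terms. A term outside the range of $\Pi$ leaves the output in $\ket0$. A term inside it is decoded as $\kappa$. Hence, exactly and for all $x$,
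\begin{equation}\label{eq:exact}
\langle X_{\rm out}\rangle=P_\kappa F(\kappa,x),
\end{equation}
where $P_\kappa$ does not depend on $x$.

\subsection{The decoder accepts with probability above one half}

The operator $H_c$ is the restriction of $\frac\pi2\sum_{i=1}^NX_i$ to the symmetric subspace of $N$ qubits. The position $j$ of $\ket{\chi(t)}=e^{-\mathrm itH_c}\ket0$ is therefore binomial with parameters $N$ and $p(t)$.

Let $D(t)$ be the generator of the ideal procedure, acting on the named qubits, and let $\ket{\phi(t)}$ be its state. Then $\|D(t)\|\le A$. Comparing \eqref{eq:frame} with $H_c\otimes I+I\otimes D(t)$ by Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\Psi-\chi(1)\otimes\phi(1)\|\le2A\int_0^1\sqrt{\Pr_{j\sim\mathrm{Bin}(N,p(t))}\big[D_j\ne D(t)\big]}\;dt.
\end{equation}
The times within $\zeta$ of a multiple of $1/J$ have measure at most $2J\zeta$. They contribute at most $4AJ\zeta=1/8$.

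For any other $t$, \eqref{eq:p} gives $|p(t)-p(m/J)|\ge\zeta^2$ for all $0\le m\le J$. Suppose that $|j-Np(t)|<N\zeta^2/2$. Since $N\zeta^2/2\ge n_g$, the first $j$ gates contain exactly the exchanges scheduled before $t$, so $D_j=D(t)$. By Chebyshev's inequality, the probability in \eqref{eq:duhamel} is at most $1/(N\zeta^4)$. These times contribute at most $2A/(\sqrt N\zeta^2)\le1/8$.

The distance in \eqref{eq:duhamel} is thus at most $1/4$. Since $\ket{\chi(1)}$ equals $\ket N$ up to a phase and $\Pi\ket{\phi(1)}=\ket{\phi(1)}$, we obtain $P_\kappa\ge9/16$.

\subsection{Removing the acceptance probability}

The real number $P_\kappa$ could still reveal the key. We remove it using $G_0$. Let $O=X_{\rm out}Z_{o_{G_0}}$. The qubit $o_{G_0}$ evolves independently under $\alpha_{G_0}X$, so \eqref{eq:exact} gives
\[
c_\alpha(x)=\cos(2\alpha_{G_0})\,P_\kappa F(\kappa,x).
\]
Since $1/(2P_\kappa)\le8/9$ and $a_{G_0}\ge2\pi$, the parameters in $G_0$ can be chosen so that $\cos(2\alpha_{G_0})=1/(2P_\kappa)$. Then $c_\alpha=\frac12F(\kappa,\cdot)$, which proves Theorem~\ref{thm:embed}. The reduction in Theorem~\ref{thm:lower} uses only the existence of these parameter values and never computes them.

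\section{Learnability of the unknown environment class}\label{app:env}

We prove Theorem~\ref{thm:env} by constructing a dictionary.

\textbf{Time slices.} Pass to the interaction picture of $H_E(t)$. This conjugates the $B_s(t)$ by unitaries and does not change $c(x)$, so we may assume $H_E=0$. Let $\omega\le\poly(n)$ bound $\|H_0(x)\|+\sum_s\gamma_s$ for all $x$. Divide $[0,\tau]$ into $m=\lceil160(1+\tau\omega)^2/\epsilon\rceil$ slices of length $\Delta$. Let $B_{s,l}$ be the average of $B_s(t)$ over slice $l$.

The propagator of slice $l$ and the product $e^{-i\Delta H_0}\prod_se^{-i\Delta V_s\otimes B_{s,l}}$ have the same first-order expansion, namely
\[
I-i\Delta\Big(H_0+\sum_sV_s\otimes B_{s,l}\Big).
\]
Each differs from it by at most $e^{\Delta\omega}-1-\Delta\omega\le(\Delta\omega)^2$. Replacing all slices by these products changes the evolution by at most $2\tau^2\omega^2/m$ in norm. It changes $c(x)$ by at most $4\tau^2\omega^2/m\le\epsilon/40$. Call the resulting function $\tilde c$.

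\textbf{Separating system and environment.} Take $q=1$ in Lemma~\ref{lem:interp}. Checking \eqref{eq:rep} on products of eigenvectors gives
\[
e^{-i\Delta V_s\otimes B_{s,l}}=\sum_{z\in\Z}e^{-izV_s}\otimes w_z(\Delta B_{s,l}),\qquad\|w_z(\Delta B_{s,l})\|\le\bar w_z(a_s/m).
\]
Multiplying these absolutely convergent expansions writes the sliced evolution as $\sum_{z\in\Z^{md}}U_z(x)\otimes E_z$. Here $U_z(x)$ is the known unitary $\prod_l\big(e^{-i\Delta H_0(x)}\prod_se^{-iz_{s,l}V_s(x)}\big)$, with the slices in time order. The operator $E_z$ does not depend on $x$ and satisfies
\[
\|E_z\|\le\bar w_z:=\prod_{s,l}\bar w_{z_{s,l}}(a_s/m),\qquad\sum_z\bar w_z\le\prod_s(1+C_0a_s/m)^m\le e^{C_0A}.
\]
Consequently,
\[
\tilde c(x)=\sum_{z,z'}\Tr\big(E_z\sigma E_{z'}^\dagger\big)\,\bra{\psi_x}U_{z'}(x)^\dagger O_xU_z(x)\ket{\psi_x},
\qquad\big|\Tr\big(E_z\sigma E_{z'}^\dagger\big)\big|\le\bar w_z\bar w_{z'}.
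\]

\textbf{The dictionary.} Use the real and imaginary parts of the system matrix elements as features. They lie in $[-1,1]$. Since $\tilde c$ is real, it is a real combination of these features with weights bounded by $\bar w_z\bar w_{z'}$. These bounds do not depend on the environment, and they sum to at most $W:=2e^{2C_0A}$.

Truncate the $2md$ indices at $R=80mdC_0W/\epsilon$. By \eqref{eq:trunc}, this adds an error of at most $\epsilon/40$. Let $\mu$ draw $z$ and $z'$ independently from the truncated product distribution, and choose the real or imaginary part uniformly. This gives a $(W,W,\epsilon)$-dictionary for $\mathcal C^E$.

The operator $U_{z'}^\dagger O_xU_z$ is unitary, so a Hadamard test estimates each feature. With product formulas for the factors of $U_z$ and $U_{z'}$, this takes time $\poly(n,W,1/\epsilon,\log(1/\delta))$. Lemma~\ref{lem:regression} now proves Theorem~\ref{thm:env}.

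\end{document}
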